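\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem{theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\fres}{f_{\textup{res}}}
\newcommand{\clip}{\operatorname{clip}}

\title{Lower Bounds on Square-Root Acceleration\\ for Metropolized Samplers with Momentum}
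\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Metropolis-adjusted kinetic Langevin algorithm, including Neal's variant with a non-reversibly updated uniform variable, needs $\tOm(\kappa^{2/3}d^{1/6})$ gradient queries to sample $\kappa$-conditioned densities on $\R^d$ from a $2$-warm start. This holds for every fixed step size and every friction, once $d$ exceeds a constant multiple of $\log\kappa$. A Lipschitz gradient therefore does not suffice for this chain to attain the $\sqrt\kappa$ rate of the continuous dynamics, which answers a question of \cite{Bou26a}. The same bound holds for every skew-reversible sampler that moves along leapfrog orbits, and it improves to $\tOm(\kappa^{3/4}d^{1/4})$ if the velocity is resampled in each iteration. A polynomial gap to $\sqrt\kappa$ remains under any finite number of bounded derivatives. Our proof combines the two hard instances of \cite{LST21} into a target on which the leapfrog map has an exact monotone quantity.
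\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Momentum reduces the cost of minimizing a function of condition number $\kappa$ from order $\kappa$ to order $\sqrt\kappa$. In continuous time it does the same for sampling. Kinetic Langevin dynamics and randomized Hamiltonian Monte Carlo (HMC) both converge to a strongly logconcave density at the square-root rate \cite{CLW23,LW22}, with no assumption on third derivatives.

In practice these dynamics are discretized by the leapfrog integrator, and a Metropolis filter removes the bias. The filter interferes with momentum, because a rejection reverses the velocity \cite{Hor91}. Many constructions aim to limit the damage: looking further along the trajectory before rejecting \cite{SMD14,CS15}, choosing a point from a long trajectory \cite{HG14}, or making rejections arrive in clusters \cite{Nea20}. For the last of these, Bou-Rabee \cite{Bou26a} recently proved a square-root guarantee when the Hessian is Lipschitz. He left open whether the chain needs that assumption. This is the question we study.
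\begin{gather*}
\textit{Can a Metropolized leapfrog sampler with momentum attain a $\sqrt\kappa$ rate}\\
\textit{for all well-conditioned distributions?}
\end{gather*}
We show that with a fixed step size it cannot, even if any polynomial dependence on the dimension is allowed. Our starting point is the work of Lee, Shen and Tian \cite{LST21}, who fit a hard target to the step size of the algorithm. They treat reversible chains that discard the velocity after a fixed number of leapfrog steps. Chains with persistent momentum are not considered there, and they call for a different way of exploiting such targets.

\subsection{Our results}\label{ssec:results}

For an integer $s\ge2$, let $\cF_s$ be the set of smooth $f:\R^d\to\R$ such that, everywhere,
\[
\kappa^{-1}\id\preceq\nabla^2f\preceq\id\qquad\text{and}\qquad\norm{\nabla^jf}_{\textup{op}}\le1\ \text{ for }3\le j\le s .
\]
The case $s=2$ is the usual well-conditioned setting, with the smoothness scaled to $1$. The target is $\pi\propto e^{-f}$. The \emph{gradient complexity} of a chain is its mixing time multiplied by the root mean square number of gradient queries per iteration. Section~\ref{sec:prelims} gives the precise definitions.

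\begin{restatable}{theorem}{restatemain}\label{thm:main}
For each $s\ge2$ there are $c,C>0$ such that the following holds whenever $\kappa\ge C$ and $d\ge C\log\kappa$. For every step size, there are $f\in\cF_s$ and a $2$-warm start for which the Metropolized kinetic Langevin algorithm has gradient complexity at least
\[
\frac{c\,\sqrt\kappa\,(\kappa d)^{\frac1{2s+2}}}{\log(\kappa d)},
\]
for all choices of the friction, the step count distribution and the update of the uniform variable.
\end{restatable}

For $s=2$ the bound is $\tOm(\kappa^{2/3}d^{1/6})$. Taking $d$ logarithmic in $\kappa$ rules out every guarantee of the form $\tO(\sqrt\kappa\,\textup{poly}(d))$ under a Lipschitz gradient alone, which answers the question of \cite{Bou26a}. For $s=3$ the bound is $\tOm(\kappa^{5/8}d^{1/8})$. So even a Hessian Lipschitz constant that is bounded on the scale of the smoothness must cost an extra power of $\kappa$. The paper \cite{Bou26a} also asks whether the chain attains $\tO(\sqrt\kappa\,d^{1/4})$, and Theorem~\ref{thm:main} shows that it does not on any $\cF_s$.

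The obstruction is not specific to one accept/reject rule. We call a chain an \emph{orbit sampler} if it alternates partial velocity refreshments with moves along the current leapfrog orbit that preserve the target. These moves may depend on $f$ in any way. The standard method for making them exact is skew detailed balance, and our second result covers every sampler built in this way.

\begin{restatable}{theorem}{restateskew}\label{thm:skew}
With the same target and start, the bound of Theorem~\ref{thm:main} holds for every skew-reversible orbit sampler with the given step size.
\end{restatable}

When most of the velocity is discarded in each iteration, the exponent improves. This case includes HMC with random trajectory lengths and the No-U-Turn sampler, with any stopping rule that keeps the chain skew-reversible.

\begin{restatable}{theorem}{restatefull}\label{thm:full}
With the same target and start, consider a skew-reversible orbit sampler with the given step size and friction at least $\frac12$. Its mixing time, multiplied by the mean number of gradient queries per iteration, is at least
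\[
\frac{c\,\sqrt\kappa\,(\kappa d)^{\frac1{2s}}}{\log(\kappa d)}.
\]
\end{restatable}

As in \cite{LST21}, the target is chosen after the step size. The theorems therefore apply to any guarantee that tunes the step size from the parameters of the class. They are statements about algorithms, not about the gradient oracle, and we do not prove matching upper bounds.

\subsection{Technical overview}\label{ssec:overview}

We describe the case $s=2$ with a small step size $\eta$, and ignore logarithms.

\paragraph{A resonant target.}
We take two ideas from \cite{LST21}. First, a perturbation whose curvature varies over the length of one step causes an energy error of order $\eta^2$ and barely changes the condition number. Second, leapfrog iterates on a quadratic are Chebyshev polynomials, so at a suitable frequency $J$ steps send $x$ to $-x$ whatever the velocity is. In \cite{LST21} the first idea makes the filter reject on an exponentially small set, and the second traps HMC with a fixed step count. Neither suffices here. We start close to stationarity, where single errors are small and have both signs, and the sampler chooses its own trajectory lengths.

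We therefore use both ideas in the same coordinate, by placing a bump of width about $\eta$ at the bottom of a quadratic with the Chebyshev frequency. An iterate that lands on the bump receives a velocity kick of order $\eta^2$. The position $J$ steps later does not depend on the velocity, so it is exactly the mirror image, and the mirrored kick follows. The amplitude of the oscillation thus changes by the same amount in every half period.

\paragraph{An odometer.}
This exact description yields a function that never decreases along leapfrog orbits. Summed over $d-1$ independent coordinates, it drifts at a rate proportional to $d$, while its fluctuations under the target are proportional to $\sqrt d$. Hence an orbit crosses the typical set only once, in about $t_0=\eta^{-3}d^{-1/2}$ steps. We construct a function $\tau$ that increases by exactly one per step during this crossing, and call it the odometer.

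\paragraph{A dichotomy on the friction.}
As in \cite{LST21}, one further coordinate has curvature $1/\kappa$ and witnesses slow mixing. Rewinding this coordinate by $\tau$ steps gives an observable $F$ that is constant along the typical part of each orbit. No orbit move can change $F$, whichever accept/reject rule it uses. Only refreshments can, and a martingale argument shows that they do so diffusively. With friction $\gamma$ and one leapfrog step per iteration, mixing therefore takes at least $\kappa/(\gamma t_0^2)$ iterations. On the other hand, friction makes the slow coordinate itself diffusive, which costs $\kappa\gamma/\eta^2$ iterations. The geometric mean of the two bounds is $\kappa\eta^2\sqrt d$. Finally, crossing the slow coordinate at unit speed takes $\sqrt\kappa/\eta$ steps, and optimizing over $\eta$ gives $\kappa^{2/3}d^{1/6}$.

\subsection{Prior work}\label{ssec:prior}

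\paragraph{Accelerated sampling.}
Square-root rates for the continuous dynamics are proved in \cite{CLW23,LW22,MSWW26}, and \cite{EL24} shows that lifting cannot do better. On Gaussians, Metropolized HMC with long random trajectories uses $\tO(\sqrt\kappa\,d^{1/4})$ gradients \cite{AGS24}. For Hessians that are Lipschitz in Frobenius norm, \cite{CGJ23} gives $\tO(\kappa d^{1/4})$ from a warm start. The closest work to ours is \cite{Bou26a}, whose bound for Neal's chain assumes a Lipschitz Hessian and has first term $\tO(\sqrt{\kappa d})$. Related square-root guarantees for Metropolized HMC appear in \cite{Bou26c,Obe26}.

\paragraph{Lower bounds.}
Cosine perturbations give lower bounds for the Metropolis-adjusted Langevin algorithm in \cite{CLA21,LST21,WSC22}. For HMC with a fixed step count and full refreshment, \cite{LST21} also bounds the relaxation cost below by $\tOm(\kappa\sqrt d)$ on Gaussians. For Neal's chain, the previous lower bound we know of is of order $\sqrt\kappa\,d^{1/6}$, on Gaussians \cite{Bou26a}. For the No-U-Turn sampler, \cite{Obe25} shows that the particular U-turn criterion can fail to accelerate on some Gaussians. Non-acceleration of \emph{unadjusted} splitting schemes is proved in \cite{Bou26b}, where convergence is measured to each scheme's own invariant law. We know of no earlier bound exceeding $\sqrt\kappa$ by a power of $\kappa$ for Neal's chain, or for general rules of moving along an orbit.

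\paragraph{Tools.}
Step-size resonances are familiar in molecular dynamics \cite{MS95}. Orbits that gain the same momentum in every period are known as accelerator modes in the theory of kicked maps \cite{Chi79}. The forward-backward martingale decomposition we use is due to Lyons and Zheng \cite{LZ88}; see \cite{SVY00} for its use in non-reversible processes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}\label{ssec:notation}

We write $|\cdot|$ for the Euclidean norm and $\norm{\cdot}$ for the $L^2$ norm of a random variable. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $s$. We set $\ell:=\log(\kappa d)$ and $m:=d-1$. Throughout, $\kappa\ge C$ and $d\ge C\log\kappa$ for a large $C=C(s)$, so $m/\ell$ exceeds any constant we need.

Points of phase space are $z=(x,v)$. The Hamiltonian is $\ham(z):=f(x)+\frac12|v|^2$, and $\mu\propto e^{-\ham}$ is the product of $\pi$ and $\Nor(0,\id)$. The flip is $S(x,v):=(x,-v)$. One leapfrog step of size $\eta$ is the map $\Phi(x,v)=(x',v')$ with
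\[
x'=x+\eta v-\frac{\eta^2}2\nabla f(x),\qquad v'=v-\frac\eta2\left(\nabla f(x)+\nabla f(x')\right).
\]
It preserves volume, satisfies $S\Phi S=\Phi^{-1}$, and acts coordinatewise when $f$ is separable.

\subsection{Orbit samplers}\label{ssec:orbit}

An orbit sampler has state $(z,u)$, where $u$ is an optional auxiliary variable with law $\nu$ on a standard Borel space. Let $\hat\mu:=\mu\times\nu$. Each iteration consists of two steps.
\begin{enumerate}
\item \emph{Refreshment.} Draw $\rho\in[0,1]$ from a fixed law and $\tilde v\sim\Nor(0,\id)$, independently of the state, and set $v\gets\rho v+\sqrt{1-\rho^2}\,\tilde v$. The \emph{friction} is $\gamma:=1-\E\rho$.
\item \emph{Orbit move.} Apply a Markov kernel that preserves $\hat\mu$ and sends $(z,u)$ to some $(z',u')$ with $z'\in\{\Phi^Kz,\,S\Phi^Kz\}$, for a random $K\in\Z$. The move is charged $Q\ge\max(1,|K|)$ gradient queries.
\end{enumerate}
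We let $\bar Q_1:=\E Q$ and $\bar Q_2:=(\E Q^2)^{1/2}$ at stationarity. These agree up to constants for deterministic, uniform or geometric step counts.

The sampler is \emph{skew-reversible} if, at stationarity, the pair $((z,u),(z',u'))$ has the same law as $((Sz',u'),(Sz,u))$. Examples are generalized HMC \cite{Hor91} and its look-ahead variants \cite{SMD14,CS15}. So is any reversible choice of a point on the orbit that commutes with $S$, as in the No-U-Turn sampler \cite{HG14}.

A distribution $\pi_0$ is $2$-warm if $d\pi_0/d\pi\le2$. We start the chain from $\pi_0\times\Nor(0,\id)\times\nu$. The \emph{mixing time} is the first iteration at which the law of $x$ is within total variation distance $1/e$ of $\pi$. The gradient complexity is $\bar Q_2$ times the mixing time.

\subsection{Metropolized kinetic Langevin}\label{ssec:mkl}

This is the orbit sampler in which $\nu$ is uniform on $[-1,1]$ and the orbit move is as follows.
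\begin{enumerate}
\item Update $u$ by any Markov kernel that preserves $\nu$ and does not depend on $z$.
\item Draw $k\ge1$ from a fixed law, and compute $W:=\ham(\Phi^kz)-\ham(z)$ at cost $Q=k$.
\item If $|u|<e^{-W}$, move to $(\Phi^kz,\,ue^{W})$. Otherwise move to $(Sz,u)$.
\end{enumerate}
To see that step 3 preserves $\hat\mu$, use the coordinates $(z,ue^{-\ham(z)})$. In them $\hat\mu$ is uniform on a set, and step 3 is a volume-preserving involution of that set followed by $S$.

The usual choice is $k=1$. Resampling $u$ in step 1 gives Horowitz's algorithm \cite{Hor91}. Translating $u$ around $[-1,1]$ gives Neal's \cite{Nea20}, which need not be skew-reversible in the sense above. Splitting the refreshment into two halves around the move gives the same position process, since adjacent halves merge.

\subsection{Standard facts}\label{ssec:facts}

\begin{fact}[Hoeffding's inequality]\label{fact:hoeffding}
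A sum of $m$ independent random variables in $[-\epsilon,\epsilon]$ falls below its mean by more than $y>0$ with probability at most $\exp(-y^2/(2m\epsilon^2))$.
\end{fact}

\begin{fact}\label{fact:gauss}
For independent $x,v\sim\Nor(0,\id)$ in $\R^m$, with probability $1-O(e^{-cm})$ for a universal $c>0$, we have $\frac m2\le|x|^2\le2m$ and $|\inprod xv|\le\frac12|x||v|$.
\end{fact}

Let $\cO$ be the transition operator of the refreshment on $L^2(\hat\mu)$. For $b\in L^2(\hat\mu)$, let $\bar b(x,u)$ be the average of $b$ over $v\sim\Nor(0,\id)$.

\begin{fact}\label{fact:ou}
The operator $\cO$ is self-adjoint with spectrum in $[0,1]$. On the invariant subspace $\{b:\bar b=0\}$ its spectrum lies in $[0,1-\gamma]$. For locally Lipschitz $F\in L^2(\mu)$, we have $\inprod F{(I-\cO)F}\le\gamma\,\E|\nabla_vF|^2$.
\end{fact}

Indeed, by Mehler's formula $\cO$ multiplies Hermite polynomials of degree $j$ in $v$ by $\E\rho^j$, and $1-j\gamma\le\E\rho^j\le1-\gamma$ for $j\ge1$.

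\section{A resonant target for the leapfrog integrator}\label{sec:target}

In this section we construct the hard function and its odometer. We assume $\eta\le4$ here and in Section~\ref{sec:displacement}. Larger step sizes are ruled out in Section~\ref{ssec:reduction}.

\subsection{Leapfrog on quadratics}\label{ssec:quadratics}

For the potential $\frac12\omega^2x^2$ on $\R$, the position after $k\ge1$ steps is
\begin{equation}\label{eq:chebyshev}
T_k\left(1-\tfrac12\eta^2\omega^2\right)x+\eta\,U_{k-1}\left(1-\tfrac12\eta^2\omega^2\right)v,
\end{equation}
where $T_k$ and $U_{k-1}$ are the Chebyshev polynomials \cite[Section 6.1]{LST21}. We mostly use the following trigonometric form.

\begin{lemma}\label{lem:rotation}
Suppose $1-\frac12\eta^2\omega^2=\cos\theta$ with $\theta\in(0,\pi)$, and let $p:=\eta v/\sin\theta$. Then a leapfrog step for $\frac12\omega^2x^2$ is the rotation $x+ip\mapsto e^{-i\theta}(x+ip)$.
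\end{lemma}
\begin{proof}
We have $x'=x\cos\theta+\eta v$, and $\eta v'=\eta v-(1-\cos\theta)(x+x')=\eta v\cos\theta-x\sin^2\theta$.
\end{proof}

\subsection{The hard function}\label{ssec:hard}

Define
\[
J:=\left\lceil\frac{2\pi}\eta\right\rceil\ge2,\qquad\theta:=\frac\pi J,\qquad\omega:=\frac{2\sin(\theta/2)}\eta,\qquad w:=\frac{\sin\theta}8 .
\]
Then $1-\frac12\eta^2\omega^2=\cos\theta$. Since $0.3\eta\le\theta\le\frac12\min(\eta,\pi)$, we have $\frac14\le\omega\le\frac12$ and $2\le\eta/\sin\theta\le6$.

Fix a nonzero, even, smooth function $G$ with compact support in $(-1,1)$, and let
\[
g(x):=c_s\,w^s\,G\left(\frac xw\right),\qquad h(x):=\frac{\eta^2}{\sin\theta}\,g'(x),\qquad\epsilon:=\frac{\max|h|}J .
\]
We choose $c_s>0$, depending only on $s$, so small that $|g^{(j)}|\le\frac1{32}$ for $2\le j\le s$ and $|h|\le\frac1{100}$. Then $\epsilon\le\frac1{200}$ and $\epsilon\asymp\eta^{s+1}$. Our hard function is
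\begin{equation}\label{eq:fres}
\fres(x):=\frac{x_1^2}{2\kappa}+\sum_{i=2}^d\left(\frac{\omega^2}2x_i^2+g(x_i)\right).
\end{equation}
The second derivatives in coordinates $i\ge2$ lie in $[\frac1{32},1]$, and all derivative tensors are diagonal, so $\fres\in\cF_s$. We call the first coordinate \emph{slow} and the others \emph{fast}.

\paragraph{The slow coordinate.}
Let $X:=x_1/\sqrt\kappa$, which is a standard Gaussian under $\mu$, and define
\[
\alpha:=2\arcsin\frac\eta{2\sqrt\kappa}\asymp\frac\eta{\sqrt\kappa},\qquad\beta:=\left(1-\frac{\eta^2}{4\kappa}\right)^{-1/2}\le\sqrt2,\qquad\zeta:=X+i\beta v_1 .
\]
By Lemma~\ref{lem:rotation},
\begin{equation}\label{eq:slow}
\zeta\circ\Phi=e^{-i\alpha}\zeta,\qquad\zeta\circ S=\bar\zeta,\qquad|X(\Phi^kz)-X(z)|\le\alpha|k|\,|\zeta(z)| .
\end{equation}

\paragraph{A fast coordinate.}
For the rest of this subsection, $z=(x,p)\in\R^2$ denotes one fast coordinate, with $p=\eta v/\sin\theta$. Let $R$ be the rotation of Lemma~\ref{lem:rotation}, so that $R^J=-\id$. The contribution of $g$ to each half step is the kick $B(x,p):=(x,p-\frac12h(x))$, and
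\[
\Phi=B\circ R\circ B .
\]
For $j\in\Z/2J\Z$, define the strip
\[
\Sigma_j:=\left\{R^j(\xi,q):|\xi|<w,\ q>\tfrac12\right\}.
\]
The strip $\Sigma_0$ lies within an angle $2w\le\theta/4$ of the $p$-axis, so the strips are disjoint. On their union $\Sigma$ we regard $j$, $\xi$ and $q$ as functions of $z$. Let $e_j:=0$ if $J$ divides $j$, and $e_j:=\frac12-(j\bmod J)/J$ otherwise. Define the \emph{amplitude} and the \emph{drift} by
\[
A:=q+e_j\,h(\xi),\qquad D:=-\frac{h(\xi)}J .
\]
The next lemma says that the drift is conserved and the amplitude grows linearly.

\begin{lemma}\label{lem:resonance}
Let $z\in\Sigma$. Then $Sz\in\Sigma$, with $A(Sz)=A(z)$ and $D(Sz)=-D(z)$. If also $q(z)\ge\frac34$, then $\Phi z\in\Sigma$, with
\[
D(\Phi z)=D(z),\qquad A(\Phi z)=A(z)+D(z).
\]
\end{lemma}
\begin{proof}
We have $SR^j(\xi,q)=R^{-j}(\xi,-q)=R^{J-j}(-\xi,q)$. Since $h$ is odd and $e_{J-j}=-e_j$, the first claim follows.

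Next we compute $B$ on each strip. If $J\nmid j$, then a point of $\Sigma_j$ has
\[
|x|=|\xi\cos j\theta+q\sin j\theta|\ge\tfrac12\sin\theta-w>w,
\]
so $B$ fixes it. If $J\mid j$, the point is $\pm(\xi,q)$. As $h$ is odd, $B$ then fixes $\xi$ and lowers $q$ by $\frac12h(\xi)$.

The rotation $R$ increases $j$ by one and fixes $\xi$ and $q$. Because $q\ge\frac34$ and $|h|\le\frac1{100}$, all intermediate points of $B\circ R\circ B$ stay in $\Sigma$. Thus $\Phi$ fixes $\xi$, and hence $D$. It lowers $q$ by $\frac12h(\xi)$ if $J$ divides $j$ or $j+1$, and otherwise fixes $q$. In the first case $e_{j+1}-e_j=\frac12-\frac1J$, and in the second $e_{j+1}-e_j=-\frac1J$. In both cases $A$ changes by $-h(\xi)/J$.
\end{proof}

We now turn this into a function on the whole plane. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $\chi'\ge\frac12$ on $[\frac54,\frac74]$.

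\begin{lemma}\label{lem:monotone}
There are functions $\psi_t:\R^2\to[-\epsilon,\epsilon]$, $t\in\R$, and a constant $c_1=c_1(s)>0$ with the following properties.
\begin{enumerate}
\item For every $z$, the map $t\mapsto\psi_t(z)$ is continuous and nondecreasing, and $\psi_t(\Phi z)=\psi_{t+1}(z)$.
\item For $|t|\le\frac1{20\epsilon}$, the function $\psi_t$ is smooth, $\psi_t\circ S=-\psi_{-t}$, and $|\partial_v\psi_t|\lesssim\epsilon/\eta$.
\item For $0\le t\le\frac1{20\epsilon}$, we have $\E_\mu\psi_t\ge c_1\epsilon^2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|t|\le\frac1{10\epsilon}$, set
\begin{equation}\label{eq:psi}
\psi_t:=D\,\chi(A+tD)\ \text{ on }\Sigma,\qquad\psi_t:=0\ \text{ elsewhere}.
\end{equation}
This vanishes when $q\le\frac34$ and when $|\xi|$ is close to $w$, so it is smooth. Its derivative in $t$ is $D^2\chi'(A+tD)\ge0$. Lemma~\ref{lem:resonance} gives $\psi_t\circ S=-\psi_{-t}$. On each strip, $|\nabla D|\lesssim\epsilon/w$ and $|\nabla(A+tD)|\lesssim1/w$. Hence $|\nabla\psi_t|\lesssim\epsilon/w$, which gives the bound on $\partial_v\psi_t$.

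We claim that $\psi_t(\Phi z)=\psi_{t+1}(z)$ for all $z$, provided $t$ and $t+1$ are in the range of \eqref{eq:psi}. Let $\Sigma^+$ be the part of $\Sigma$ where $q\ge\frac34$; it is invariant under $S$. If $z\in\Sigma^+$, the claim is Lemma~\ref{lem:resonance}. If $\Phi z\in\Sigma^+$, apply the same lemma to $S\Phi z$, whose image under $\Phi$ is $Sz$. This gives $\psi_{-t-1}(Sz)=\psi_{-t}(S\Phi z)$, which is the claim up to sign. In the remaining case both sides vanish.

Now define $\psi_t:=\psi_{t-\lfloor t\rfloor}\circ\Phi^{\lfloor t\rfloor}$ for all real $t$. By the claim, this agrees with \eqref{eq:psi} on its range, and it satisfies the first two properties.

For the third, $\E_\mu\psi_0=0$ because $\psi_0$ is odd under $S$. Therefore
\[
\E_\mu\psi_t=\int_0^t\E_\mu\left[\one_\Sigma\,D^2\chi'(A+rD)\right]dr .
\]
On the set where $1.4\le q\le1.6$ and $|D|\ge\epsilon/2$, the quantity inside the expectation is at least $\epsilon^2/8$. This set has area $\gtrsim Jw\ge\frac14$ and lies in the disc of radius $2$. On that disc the density of $(x,p)$ is bounded below by a constant. Indeed, the potential is even with second derivative in $[\frac1{32},1]$, and $p$ is a centered Gaussian with standard deviation in $[2,6]$.
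\end{proof}

\subsection{The odometer}\label{ssec:odometer}

We return to the full phase space. Let $\Psi_t(z):=\sum_{i=2}^d\psi_t(z_i)$, where $z_i$ is the $i$-th fast coordinate, and set
\begin{equation}\label{eq:t0}
\sigma:=\epsilon\sqrt m,\qquad t_0:=\frac{3\sqrt\ell}{c_1\sigma},\qquad\delta:=\alpha t_0\asymp\frac1{\eta^s}\sqrt{\frac\ell{\kappa d}} .
\end{equation}
Since $m/\ell$ is large, $t_0\le\frac1{20\epsilon}$. With $\clip(y):=\max(-1,\min(1,y))$, define the \emph{typical set} and the \emph{odometer} by
\[
\Omega:=\left\{z:\Psi_{-t_0}(z)\le-\sigma,\ \ \Psi_{t_0}(z)\ge\sigma,\ \ |\zeta(z)|^2\le10\ell\right\},\qquad
\tau(z):=\frac12\int_{-t_0}^{t_0}\clip\left(\frac{\Psi_t(z)}\sigma\right)dt .
\]

\begin{proposition}\label{prop:odometer}
The set $\Omega$ is invariant under $S$, and $\mu(\Omega^c)\le3(\kappa d)^{-2}$. The function $\tau$ is Lipschitz and depends only on the fast coordinates. It satisfies $\tau\circ S=-\tau$, $|\tau|\le t_0$, and $|\nabla_v\tau|\lesssim t_0/\eta$ almost everywhere. Finally, if $z$ and $\Phi^kz$ both lie in $\Omega$, then
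\[
|k|<2t_0\qquad\text{and}\qquad\tau(\Phi^kz)=\tau(z)+k .
\]
\end{proposition}
\begin{proof}
The statements about $S$ follow from $\Psi_t\circ S=-\Psi_{-t}$. By Lemma~\ref{lem:monotone}, $\E_\mu\Psi_{t_0}\ge c_1m\epsilon^2t_0=3\sqrt\ell\,\sigma$. Fact~\ref{fact:hoeffding} with $y=2\sqrt\ell\,\sigma$ gives $\mu(\Psi_{t_0}<\sigma)\le e^{-2\ell}$. By symmetry, the condition on $\Psi_{-t_0}$ fails with the same probability. Also $|\zeta|^2\le2(X^2+v_1^2)$ exceeds $10\ell$ with probability at most $e^{-5\ell/2}$. This proves the measure bound.

For $|t|\le t_0$, the function $\Psi_t$ is uniformly Lipschitz, with $|\nabla_v\Psi_t|\lesssim\sqrt m\,\epsilon/\eta=\sigma/\eta$. Integrating over $t$ gives the gradient bound.

For the last claim we may assume $k\ge0$, by exchanging the two points. Since $z\in\Omega$, monotonicity gives $\Psi_t(z)\ge\sigma$ for $t\ge t_0$. Since $\Phi^kz\in\Omega$, it gives $\Psi_t(z)=\Psi_{t-k}(\Phi^kz)\le-\sigma$ for $t\le k-t_0$. Hence $k-t_0<t_0$, and
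\[
\tau(\Phi^kz)-\tau(z)=\frac12\int_{t_0}^{t_0+k}\clip\left(\frac{\Psi_t(z)}\sigma\right)dt-\frac12\int_{-t_0}^{k-t_0}\clip\left(\frac{\Psi_t(z)}\sigma\right)dt=\frac k2+\frac k2 .\qedhere
\]
\end{proof}

Rewinding the slow coordinate by $\tau$ steps gives the observable that orbit moves cannot change.

\begin{lemma}\label{lem:invariant}
Let $F:=\operatorname{Re}\left(e^{i\alpha\tau}\zeta\right)$. If $z,z'\in\Omega$ and $z'\in\{\Phi^kz,S\Phi^kz\}$, then $F(z')=F(z)$. Moreover,
\[
\norm{F-X}\lesssim\delta,\qquad\E_\mu|\nabla_vF|^2\lesssim\frac{\delta^2}{\eta^2}.
\]
\end{lemma}
\begin{proof}
The flip conjugates $e^{i\alpha\tau}\zeta$, so $F\circ S=F$. By \eqref{eq:slow} and Proposition~\ref{prop:odometer}, $\Phi^k$ multiplies $\zeta$ by $e^{-i\alpha k}$ and $e^{i\alpha\tau}$ by $e^{i\alpha k}$. This proves the invariance.

Since $\alpha|\tau|\le\delta$, we have $|F-X|\le\delta|\zeta|$ and $|\partial_{v_1}F|=\beta|\sin\alpha\tau|\le\beta\delta$. The gradient in the fast velocities has norm at most $\alpha|\zeta||\nabla_v\tau|\lesssim\delta|\zeta|/\eta$. We conclude using $\E_\mu|\zeta|^2\le3$ and $\eta\le4$.
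\end{proof}

\section{Displacement bounds at stationarity}\label{sec:displacement}

In this section we bound how far an orbit sampler for $\fres$ can move the slow coordinate. Run the sampler from $\hat\mu$, and write its states as $Z_0,Y_0,Z_1,Y_1,\dots$. Here $Z_k\to Y_k$ is a refreshment and $Y_k\to Z_{k+1}$ is an orbit move, so every state has law $\hat\mu$. Let $\cE_n$ be the event that the $z$-components of $Z_0,Y_0,\dots,Y_{n-1},Z_n$ all lie in $\Omega$. Our quantity of interest is
\begin{equation}\label{eq:lambda}
\Lambda_n:=\E\left[\,|X(Z_n)-X(Z_0)|\,\one_{\cE_n}\right]\le2 .
\end{equation}
We begin with the bound that comes from finite speed.

\begin{lemma}\label{lem:speed}
Every orbit sampler satisfies $\Lambda_n\lesssim\alpha\sqrt\ell\,n\bar Q_1$.
\end{lemma}
\begin{proof}
Refreshments do not change $X$. On $\cE_n$, each orbit move changes it by at most $\alpha\sqrt{10\ell}\,Q$, by \eqref{eq:slow}.
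\end{proof}

\subsection{Forward and backward martingales}\label{ssec:martingales}

The next lemma uses only that the orbit move preserves $\hat\mu$. In particular, the chain need not be reversible.

\begin{lemma}\label{lem:martingale}
For every $F\in L^2(\hat\mu)$,
\begin{equation}\label{eq:mart1}
\Big\lVert\sum_{k=0}^{n-1}\big(F(Y_k)-F(Z_k)\big)\Big\rVert\le2\sqrt{n\inprod F{(I-\cO)F}} .
\end{equation}
If $\gamma>0$ and $b\in L^2(\hat\mu)$ has $\bar b=0$, then
\begin{equation}\label{eq:mart2}
\Big\lVert\sum_{k=0}^{n-1}b(Y_k)\Big\rVert\le2\sqrt{\frac n\gamma}\,\norm b,\qquad
\Big\lVert\sum_{k=1}^{n}b(Z_k)\Big\rVert\le2\sqrt{\frac n\gamma}\,\norm b .
\end{equation}
\end{lemma}
\begin{proof}
For $\phi\in L^2(\hat\mu)$, let
\[
M_k(\phi):=\phi(Y_k)-\cO\phi(Z_k),\qquad M_k^*(\phi):=\phi(Z_k)-\cO\phi(Y_k).
\]
The $M_k(\phi)$ are martingale differences. By the Markov property and the reversibility of $\cO$, the $M_k^*(\phi)$ are martingale differences in reversed time. Each has second moment $\inprod\phi{(I-\cO^2)\phi}$. So a sum of $n$ terms of either kind has norm $\sqrt{n\inprod\phi{(I-\cO^2)\phi}}$.

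For \eqref{eq:mart1}, take $\phi=(I+\cO)^{-1}F$. Then $F(Y_k)-F(Z_k)=M_k(\phi)-M_k^*(\phi)$. By Fact~\ref{fact:ou},
\[
\inprod\phi{(I-\cO^2)\phi}=\inprod F{(I-\cO)(I+\cO)^{-1}F}\le\inprod F{(I-\cO)F}.
\]
For \eqref{eq:mart2}, take $\phi=(I-\cO^2)^{-1}b$, which exists by Fact~\ref{fact:ou}. Then
\[
b(Y_k)=M_k(\phi)+M_k^*(\cO\phi),\qquad b(Z_k)=M_k^*(\phi)+M_k(\cO\phi).
\]
Each of the four terms has second moment at most $\inprod b{(I-\cO^2)^{-1}b}\le\norm b^2/\gamma$.
\end{proof}

\subsection{Displacement bound for small friction}\label{ssec:small}

\begin{proposition}\label{prop:small}
Every orbit sampler satisfies $\Lambda_n\lesssim\delta+\delta\sqrt{n\gamma}/\eta$.
\end{proposition}
\begin{proof}
Let $F$ be as in Lemma~\ref{lem:invariant}. On $\cE_n$ no orbit move changes $F$, so
\[
X(Z_n)-X(Z_0)=(X-F)(Z_n)-(X-F)(Z_0)+\sum_{k=0}^{n-1}\big(F(Y_k)-F(Z_k)\big).
\]
The first two terms have norm $\lesssim\delta$. By \eqref{eq:mart1}, Fact~\ref{fact:ou} and Lemma~\ref{lem:invariant}, the sum has norm $\lesssim\sqrt{n\gamma}\,\delta/\eta$.
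\end{proof}

\subsection{Displacement bounds for large friction}\label{ssec:large}

Assume $\gamma>0$. We show that the slow coordinate is diffusive, apart from a drift that survives averaging over the velocity. Controlling this drift is the only place where we use the form of the orbit move.

\begin{lemma}\label{lem:drift}
Let $\Delta_k=\Delta(Y_k,Z_{k+1})$ be square integrable. Define $b$ and $b^*$ by $b(Y_k)=\E[\Delta_k\mid Y_k]$ and $b^*(Z_{k+1})=\E[\Delta_k\mid Z_{k+1}]$. Then each of
\[
\sum_{k=0}^{n-1}\big(\Delta_k-\bar b(Y_k)\big)\qquad\text{and}\qquad\sum_{k=0}^{n-1}\big(\Delta_k-\overline{b^*}(Z_{k+1})\big)
\]
has norm at most $3\sqrt{n/\gamma}\,\norm{\Delta_0}$.
\end{lemma}
\begin{proof}
The terms $\Delta_k-b(Y_k)$ are martingale differences, so their sum has norm at most $\sqrt n\norm{\Delta_0}$. Apply \eqref{eq:mart2} to $b-\bar b$, whose norm is at most $\norm{\Delta_0}$, and use $\gamma\le1$. The second sum is handled in the same way in reversed time.
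\end{proof}

\begin{proposition}\label{prop:skew}
Every skew-reversible orbit sampler satisfies
\[
\Lambda_n\lesssim\alpha\sqrt{\frac{n\ell}\gamma}\,\min\left(\bar Q_2,\sqrt{t_0\bar Q_1}\right).
\]
\end{proposition}
\begin{proof}
Let $\Delta(z,z'):=(X(z')-X(z))\one[z,z'\in\Omega]$. On $\cE_n$ we have $X(Z_n)-X(Z_0)=\sum_k\Delta_k$. When both endpoints of a move lie in $\Omega$, Proposition~\ref{prop:odometer} gives $|K|\le\min(Q,2t_0)$. Hence, by \eqref{eq:slow},
\[
\norm{\Delta_0}^2\le10\ell\alpha^2\min\left(\bar Q_2^2,\,2t_0\bar Q_1\right).
\]
Since $\Delta(Sz',Sz)=-\Delta(z,z')$, skew-reversibility implies $b^*=-b\circ S$, and so $\overline{b^*}=-\bar b$. Also $\bar b(Z_{k+1})=\bar b(Y_{k+1})$, because refreshments fix $(x,u)$. The two sums of Lemma~\ref{lem:drift} therefore add up to
\[
2\sum_{k=0}^{n-1}\Delta_k-\bar b(Y_0)+\bar b(Y_n).
\]
As $\norm{\bar b}\le\norm{\Delta_0}$, it follows that $\norm{\sum_k\Delta_k}\le4\sqrt{n/\gamma}\,\norm{\Delta_0}$.
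\end{proof}

For Metropolized kinetic Langevin we instead bound the drift directly. The point is that the filter hardly depends on the slow coordinate.

\begin{proposition}\label{prop:mkl}
Metropolized kinetic Langevin satisfies $\Lambda_n\lesssim\alpha\bar Q_2\sqrt{n/\gamma}$.
\end{proposition}
\begin{proof}
Let $\Delta(z,z'):=X(z')-X(z)$. The step count is independent of the state, so \eqref{eq:slow} gives $\norm{\Delta_0}\lesssim\alpha\bar Q_2$. We claim that
\begin{equation}\label{eq:drift}
\E|\bar b|\lesssim\alpha^2\bar Q_2^2 .
\end{equation}
The update of $u$ preserves $\nu$ and does not depend on $z$. By Jensen's inequality it suffices to prove \eqref{eq:drift} for the accept/reject step alone, with a fixed step count $k$ in place of $\bar Q_2$. Let $a(v)$ be the indicator of acceptance, for given $(x,u)$. Then
\[
\Delta=\big((\cos k\alpha-1)X+\beta v_1\sin k\alpha\big)\,a(v).
\]
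The first term has expected absolute value at most $k^2\alpha^2$.

For the second term, let $v^-$ be $v$ with $v_1$ negated, so that
\[
\E_v[v_1a(v)]=\tfrac12\E_v\left[v_1\big(a(v)-a(v^-)\big)\right].
\]
The slow part of $\ham$ equals $\frac{|\zeta|^2}{2\beta^2}+\frac{\eta^2}{8\kappa}X^2$, and $|\zeta|$ is conserved by $\Phi$. The fast part does not involve $v_1$. So the energy errors for $v$ and $v^-$ differ by
\[
\frac{\eta^2}{8\kappa}\left|(X\cos k\alpha+\beta v_1\sin k\alpha)^2-(X\cos k\alpha-\beta v_1\sin k\alpha)^2\right|\lesssim k\alpha\,|Xv_1| .
\]
The map $W\mapsto\min(1,e^{-W})$ is $1$-Lipschitz and $|u|$ is uniform on $[0,1]$. Therefore $\E_u|a(v)-a(v^-)|\lesssim k\alpha|Xv_1|$. The second term thus contributes $\lesssim k^2\alpha^2\,\E[|X|v_1^2]$ to $\E|\bar b|$, which proves \eqref{eq:drift}.

Let $y:=\alpha\bar Q_2\sqrt{n/\gamma}$. By Lemma~\ref{lem:drift} and \eqref{eq:drift}, $\Lambda_n\lesssim y+n\alpha^2\bar Q_2^2\le y+y^2$. Since also $\Lambda_n\le2$, we get $\Lambda_n\lesssim y$.
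\end{proof}

\section{Mixing time lower bounds}\label{sec:mixing}

\subsection{From displacement to mixing, and ruling out $\eta>4$}\label{ssec:reduction}

For $\eta\le4$ we use the target $\fres$. For $\eta>4$ we use the Gaussian target with
\[
f(x):=\frac{x_1^2}{2\kappa}+\frac12|x_{-1}|^2,
\]
where $x_{-1}$ collects the last $m$ coordinates. In that case we let $\Omega$ be the set where $(x_{-1},v_{-1})$ satisfies the conclusion of Fact~\ref{fact:gauss}, and we define $\Lambda_n$ by \eqref{eq:lambda} as before.

In both cases $X=x_1/\sqrt\kappa$ is a standard Gaussian under $\pi$, the set $\Omega$ is invariant under $S$, and $\mu(\Omega^c)\le3(\kappa d)^{-2}$. Our warm start $\pi_0$ is $\pi$ conditioned on $X>0$, which is $2$-warm.

\begin{lemma}\label{lem:reduction}
If an orbit sampler started from $\pi_0$ has mixing time $n\le\kappa d$, then $\Lambda_n>10^{-3}$.
\end{lemma}
\begin{proof}
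Suppose $\Lambda_n\le10^{-3}$. A union bound gives $\Pr[\cE_n^c]\le3(2n+1)(\kappa d)^{-2}\le0.01$. The chain from $\pi_0$ is the stationary chain conditioned on $X(Z_0)>0$. By Markov's inequality,
\[
\Pr\left[X(Z_n)\le0\mid X(Z_0)>0\right]\le2\left(\Pr\left[0<X(Z_0)<\tfrac1{20}\right]+20\Lambda_n+\Pr[\cE_n^c]\right)\le0.1 .
\]
Since $\pi(X\le0)=\frac12$, the total variation distance at iteration $n$ is at least $0.4>1/e$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:huge}
If $\eta>4$, then every orbit sampler has $\Lambda_n=0$ for all $n$.
\end{lemma}
\begin{proof}
Let $z\in\Omega$ and $k\ne0$. By \eqref{eq:chebyshev} and $S\Phi S=\Phi^{-1}$, the last $m$ positions of $\Phi^kz$ equal $a_1x_{-1}+a_2v_{-1}$ for scalars $a_1,a_2$, with $|a_1|=|T_{|k|}(1-\eta^2/2)|\ge7$. Therefore
\[
|a_1x_{-1}+a_2v_{-1}|^2\ge a_1^2|x_{-1}|^2-|a_1a_2|\,|x_{-1}||v_{-1}|+a_2^2|v_{-1}|^2\ge\tfrac34a_1^2|x_{-1}|^2>2m .
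\]
So $\Phi^kz\notin\Omega$. On $\cE_n$ every move thus has $K=0$, and the position never changes.
\end{proof}

\subsection{Proofs of the main theorems}\label{ssec:proofs}

Let $n$ be the mixing time from $\pi_0$. If $n>\kappa d$, all three theorems hold, because each iteration costs at least one query. By Lemmas~\ref{lem:reduction} and~\ref{lem:huge}, we may therefore assume that $\eta\le4$ and $\Lambda_n\gtrsim1$.

\restatemain*
\begin{proof}
Let $y:=n\bar Q_2\sqrt{\ell/\kappa}$. Since $\alpha\asymp\eta/\sqrt\kappa$ and $\bar Q_1\le\bar Q_2$, Lemma~\ref{lem:speed} gives
\begin{equation}\label{eq:ballistic}
y\gtrsim\frac1\eta\gtrsim1 .
\end{equation}
We claim that $\delta y\gtrsim1$. By Proposition~\ref{prop:small}, either $\delta\gtrsim1$ or $\delta\sqrt{n\gamma}/\eta\gtrsim1$. In the first case the claim follows from \eqref{eq:ballistic}. In the second case $\gamma>0$, and Proposition~\ref{prop:mkl} gives
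\begin{equation}\label{eq:diffusive}
\alpha\bar Q_2\sqrt{\frac{n\ell}\gamma}\gtrsim1 .
\end{equation}
Multiplying \eqref{eq:diffusive} by $\delta\sqrt{n\gamma}/\eta\gtrsim1$ cancels the friction and proves the claim.

Finally, we combine the claim with the $s$-th power of \eqref{eq:ballistic}. By \eqref{eq:t0},
\[
y^{s+1}\gtrsim\frac1{\eta^s\delta}\asymp\sqrt{\frac{\kappa d}\ell}.
\]
Hence $n\bar Q_2=y\sqrt{\kappa/\ell}\gtrsim\sqrt\kappa\,(\kappa d)^{\frac1{2s+2}}/\ell$.
\end{proof}

\restateskew*
\begin{proof}
The preceding proof used the form of the orbit move only for \eqref{eq:diffusive}. For skew-reversible samplers, this inequality follows from Proposition~\ref{prop:skew}.
\end{proof}

\restatefull*
\begin{proof}
Let $y:=n\bar Q_1\sqrt{\ell/\kappa}$. Lemma~\ref{lem:speed} again gives $y\gtrsim1/\eta$. Since $\gamma\ge\frac12$, Proposition~\ref{prop:skew} and \eqref{eq:t0} give
\[
1\lesssim\alpha^2\ell\,t_0\,n\bar Q_1\asymp\delta\eta\sqrt\ell\,y\asymp\frac{\ell\,y}{\eta^{s-1}\sqrt{\kappa d}} .
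\]
Therefore $y^s\gtrsim\sqrt{\kappa d}/\ell$, and $n\bar Q_1=y\sqrt{\kappa/\ell}\gtrsim\sqrt\kappa\,(\kappa d)^{\frac1{2s}}/\ell$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, at any fixed step size, Metropolized kinetic Langevin and all skew-reversible orbit samplers miss the square-root rate by a power of $\kappa$. We close with three questions that our argument does not answer.

\paragraph{The exact exponents.}
We do not know whether any orbit sampler matches Theorem~\ref{thm:skew} or Theorem~\ref{thm:full}. Our target uses a single bump per coordinate, so that its dynamics can be solved exactly. Targets with many bumps might give larger exponents.

\paragraph{Filters that include the noise.}
Metropolis-adjusted Langevin trajectories \cite{RV22} accept or reject leapfrog steps and refreshments together. Their intermediate states are not stationary, so Lemma~\ref{lem:martingale} does not apply, and our theorems do not cover them.

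\paragraph{Varying step sizes.}
The resonance in Lemma~\ref{lem:resonance} needs the frequency of the target to match the step size. Our results therefore say nothing about samplers that randomize the step size, or adapt it to the individual target. The effect of such strategies is a separate question, raised in \cite{LST21}.

\end{document}
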